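\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ABB}{AB\bar B}
\newcommand{\ABBL}{AB\bar B\bar L}
\newcommand{\AUS}{A\mathsf{US}\bar L}
\newcommand{\DA}{\langle A\rangle}
\newcommand{\DB}{\langle B\rangle}
\newcommand{\DBbar}{\langle\bar B\rangle}
\newcommand{\DL}{\langle\bar L\rangle}
\newcommand{\until}{\mathbin{\mathsf U}}
\newcommand{\since}{\mathbin{\mathsf S}}
\newcommand{\nxt}{\mathsf X}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
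\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Block}{\mathit{Block}}
\newcommand{\Word}{\mathit{Word}}
\newcommand{\shc}{\mathsf{closed}}
\newcommand{\sho}{\mathsf{open}}
\newcommand{\shp}{\mathsf{point}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{#1.}\ }

\title{Decidability of the interval temporal logic $\ABB$ with until and since over the reals and over countable orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the interval temporal logic of Allen's relations ``meets'', ``begins'', ``begun by'', and ``before'', strengthened with until and since operators that move the right endpoint of an interval. We first show that these operators add expressive power, already over the natural numbers. We then prove a small-model theorem by combining a universal shuffle of the real line with a contraction of nested limits. Finally, we prove that satisfiability is EXPSPACE-complete over the reals, over the ordinals, over the scattered orders, and over every class of countable orders that is definable in monadic second-order logic and has no finite bound on the size of its members. This extends the known complexity results for $\ABB$ and $\ABBL$ in both the language and the flow of time. The same proof shows that one-variable first-order temporal logic over the reals, with arbitrary domains, is decidable in exponential space.
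\end{abstract}

\section{Introduction}

In an interval temporal logic, formulas describe stretches of time, and modalities move from one stretch to another. The reference system is the logic HS of Halpern and Shoham \cite{HS}, whose modalities correspond to Allen's relations \cite{Allen}. Since HS is undecidable over the usual flows of time, much work has gone into its fragments. Their behavior depends on the underlying linear order as well as on the choice of modalities.

A central fragment is $\ABB$, the logic of ``meets'', ``begins'', and ``begun by''. Montanari, Puppis, Sala, and Sciavicco \cite{MPSS} proved that it is EXPSPACE-complete over $\bbN$ and its prefixes, and they suggested that the result should extend to other orders. The modality $\bar L$ (``before'') was then added at no cost over strongly discrete orders \cite{BSS}. The resulting logic $\ABBL$ was also shown to be decidable over the classes of all, all dense, and all discrete orders \cite{BMSS}. The fragments of HS have since been classified over strongly discrete orders \cite{discrete} and over $\bbQ$ \cite{rationals}, and $\ABBL$ is EXPSPACE-complete in both settings. Adding ``met by'' instead gives a logic that is non-primitive recursive over finite orders and undecidable over $\bbN$ and $\bbR$ \cite{MPS}. The positive results above cover neither the real line nor the transfinite ordinals, and we know of no published decision procedure for $\ABB$ over these orders.

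In this paper, we consider the logic $\AUS$, obtained from $\ABBL$ by replacing $\DB$ and $\DBbar$ with the stronger binary operators since and until. Our main result (Theorem~\ref{th:main}) is that its satisfiability problem is in EXPSPACE over each of the following:
\begin{itemize}
\item the real line;
\item any fixed class of countable orders definable in monadic second-order logic (MSO);
\item all ordinals, all scattered orders, and the models of any fixed first-order sentence.
\end{itemize}
The bound is tight, already for the fragment $AB$, unless the orders in the class have bounded finite size. All the upper bounds for $\ABB$ and $\ABBL$ recalled above are special cases.

We translate formulas into MSO sentences with prefix $\exists\bar X\,\forall x\,\exists\bar Y$. Over countable orders, decidability then follows from Rabin's theorem \cite{Rabin}, and the issue is the complexity. Over $\bbR$, where MSO is undecidable \cite{Shelah}, there is a further obstacle: a densely colored line is not determined by its set of colors, and the inner quantifier $\exists\bar Y$ can tell the possibilities apart. We overcome it by constructing one coloring that, on every open interval, admits all the witnesses admitted by any other. The same obstacle arises for one-variable first-order temporal logic. Hodkinson, Wolter, and Zakharyaschev \cite{HWZ} decided that logic over $\bbR$ for finite domains and left arbitrary domains open. We know of no later solution, and Corollary~\ref{cor:fotl} provides one.

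Several ingredients come from earlier work. The prefix $\exists\bar X\,\forall x\,\exists\bar Y$ is that of the quasimodels of \cite{HWZ}. The condensation argument is due to L\"auchli and Leonard \cite{LL} and, over $\bbR$, to Burgess and Gurevich \cite{BG}. Tuples of bounded types, and recursion on the nesting depth of limits, appear in Rabinovich's PSPACE bounds for point-based logics \cite{Rabinovich}; see also Reynolds \cite{Reynolds}. Our profiles are a powerset construction, as used for countable words by Carton, Colcombet, and Puppis \cite{CCP}. The repeated insertion of nowhere dense sets resembles the uniform sums in Manthe's work on the Borel monadic theory of order \cite{Manthe}, although our sets need not be Borel. The bound on nesting depth relies on a theorem of Jecker \cite{Jecker}.

Section~\ref{sec:logic} defines the logic and gives the translation. Section~\ref{sec:small} proves the small-model theorem, and Section~\ref{sec:complexity} derives the complexity bounds. The last section discusses what remains open.

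\section{The interval temporal logic $\AUS$}\label{sec:logic}

We begin with the logic itself. We then introduce column sentences, together with the finite information we keep about their models, and reduce satisfiability of formulas to satisfiability of such sentences.

\subsection{Syntax and semantics}

Formulas are generated from propositional variables $p$ by the grammar
\[
\alpha::=p\mid\neg\alpha\mid\alpha\vee\alpha\mid\DA\alpha\mid\DL\alpha\mid\alpha\until\alpha\mid\alpha\since\alpha .
\]
An \emph{interval structure} over a linear order $T$ assigns an arbitrary set of variables to each interval $[x,y]$ with $x<y$. Variables and boolean connectives have their usual meaning, and:
\begin{itemize}
\item $[x,y]\models\DA\alpha$ iff $[y,z]\models\alpha$ for some $z>y$;
\item $[x,y]\models\DL\alpha$ iff $[x',y']\models\alpha$ for some $x'<y'<x$;
\item $[x,y]\models\alpha\until\beta$ iff, for some $z>y$, $[x,z]\models\beta$ and $[x,z']\models\alpha$ whenever $y<z'<z$;
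\item $[x,y]\models\alpha\since\beta$ iff, for some $x<z<y$, $[x,z]\models\beta$ and $[x,z']\models\alpha$ whenever $z<z'<y$.
\end{itemize}
A formula is \emph{satisfiable over} a class $\cK$ if it holds at some interval of a structure over an order in $\cK$. We recover $\ABBL$ by putting $\DB\beta=\top\since\beta$ and $\DBbar\beta=\top\until\beta$. The duals of $\DA$ and $\DB$ are written $[A]$ and $[B]$.

Over $\bbN$, the formula $\bot\since p$ says that the longest proper prefix of the current interval satisfies $p$. Even this property lies outside $\ABBL$.

\begin{proposition}
Over $\bbN$, no $\ABBL$-formula is equivalent to $\bot\since p$.
\end{proposition}

\begin{proof}
Let $p$ hold exactly at the intervals $[0,y]$ with $3\mid y$, and let all other variables be false. By induction, every $\ABBL$-formula has two properties: (i) for all $x$ beyond some threshold, its truth at $[x,x+j]$ depends only on $j$; (ii) for large $y$, its truth at $[0,y]$ depends only on whether $3\mid y$. For $\DA\alpha$, both follow from (i) for $\alpha$. The truth of $\DL\alpha$ at $[x,y]$ is a monotone function of $x$ alone. For $\DB\alpha$ and $\DBbar\alpha$, (i) is inherited from $\alpha$, and (ii) holds because truth at $[0,y]$ is monotone in $y$. However, for all $j\ge1$, the formula $\bot\since p$ holds at $[0,3j+1]$ and fails at $[0,3j+2]$.
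\end{proof}

\subsection{Types, profiles, and contexts}\label{sub:types}

A \emph{column sentence} of \emph{width} $d$ and \emph{length} $n$ has the form
\[
\Phi=\exists\bar X\,\forall x\,\exists\bar Y\,(\theta_1\wedge\dots\wedge\theta_n).
\]
Here $\bar X,\bar Y$ list the unary predicates occurring in the $\theta_i$. Each $\theta_i(x)$ is a first-order formula over $<$, of quantifier rank at most $d$, that mentions at most $d$ of these predicates. The width will be an absolute constant. Fix such a sentence $\Phi$.

We handle two cases in parallel.
\begin{itemize}
\item In the \emph{countable case}, $\cK$ is the class of countable (possibly finite) orders satisfying a fixed MSO sentence of quantifier rank $q$, and $\bbD=\bbQ$. Only countable orders are considered, and all of them are \emph{admissible}. The \emph{shape} of a nonempty order is its MSO theory of rank $q$.
\item In the \emph{real case}, $\cK=\{\bbR\}$ and $\bbD=\bbR$. An order is \emph{admissible} if it is isomorphic to a convex subset of $\bbR$. The \emph{shape} of a nonempty admissible order is its isomorphism type: $\shp$, $\shc$, $\sho$, or one of the two half-open types. Other nonempty orders have shape $\bot$.
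\end{itemize}
Every subset of an admissible order has countable cofinal and coinitial subsets. An \emph{open interval} of $\bbD$ means a nonempty convex subset without endpoints; it is isomorphic to $\bbD$.

We mark the position $x$ by a new predicate $H$, and put $\theta'_i=\forall x\,(H(x)\to\theta_i)$. The \emph{type} of a nonempty order with an interpretation of $\bar X,\bar Y,H$ is the tuple $(\sigma,\tau_1,\dots,\tau_n)$. Here $\sigma$ is its shape, and $\tau_i$ is the first-order theory of rank $d+1$ of its reduct to the predicates of $\theta'_i$. Let $M$ consist of all tuples of a shape and $n$ such theories, together with an identity $1$ for the empty order. Each component has boundedly many values, so
\[
N:=|M|=2^{O(n)}.
\]
We use three standard facts about ordered sums.
\begin{itemize}
\item[(T1)] Replacing the summands of an ordered sum by others with the same first-order (or MSO) theory of a given rank preserves the corresponding theory of the sum \cite{Shelah}. The same is clear for shapes in the real case, with $\bot$ absorbing. Hence every family $g:I\to M$ indexed by a linear order has a \emph{product} in $M$, defined componentwise, and products may be regrouped along any partition of $I$ into convex sets.
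\item[(T2)] Suppose that $g:\bbD\to M\setminus\{1\}$ takes each of its values on a dense set, and that its product does not have shape $\bot$. Then the product depends only on the set $V$ of values; we denote it by $V^\eta$. Indeed, the back-and-forth argument shows that two such families are isomorphic when $\bbD=\bbQ$. When $\bbD=\bbR$, it gives a winning strategy in the Ehrenfeucht--Fra\"\i ss\'e game on the index orders, which combines with the strategies on the summands.
\item[(T3)] In the real case, a sum of nonempty orders over a dense index order without endpoints is admissible iff the index order is isomorphic to $\bbR$, countably many summands have shape $\shc$, and all others have shape $\shp$. Indeed, a summand of an admissible sum contains its infimum and supremum, since it has no adjacent summand, and each nontrivial summand contains a rational. The rest follows from the characterization of $\bbR$ as the dense, separable, Dedekind-complete order without endpoints.
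\end{itemize}
The operations $mm'$, $m^\omega$, $m^{\omega^*}$, and $V^\eta$, where $\omega^*$ is the reverse of $\omega$, are computed componentwise from finite tables that depend only on $d$ and $\cK$. We extend finite and infinite products to subsets of $M$ by choosing one element from each factor independently. For example, $P^\omega$ is the set of products of all $\omega$-sequences in $P$.

A \emph{word} is an admissible order with an interpretation of $\bar X$, taken up to isomorphism. A \emph{letter} is a one-point word. The \emph{profile} $P(u)\subseteq M$ of a word $u$ is the set of types obtained by interpreting $\bar Y$ arbitrarily and $H$ as the empty set. It is nonempty, and all its elements have the shape of $u$. The profile of a sum is the product of the profiles. For a letter $a$, the set $P^H(a)$ is defined in the same way, with $H$ true at the only point.

Let $\Acc$ be the set of types whose shape is that of an order in $\cK$ and which satisfy $\theta'_i\in\tau_i$ for all $i$. A \emph{context} is a pair $(L,R)$ of subsets of $M$. A word $u$ is \emph{$(L,R)$-good} if
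\[
\bigl(L\cdot P(u_{<x})\cdot P^H(u(x))\cdot P(u_{>x})\cdot R\bigr)\cap\Acc\neq\emptyset
\quad\text{for every position }x .
\]
Thus $\Phi$ holds in some nonempty order of $\cK$ iff some nonempty word is $(\{1\},\{1\})$-good. Goodness is preserved when $L$ and $R$ grow. Moreover,
\begin{equation}\label{eq:good}
\textstyle\sum_i u_i\text{ is $(L,R)$-good}
\iff
\text{each $u_i$ is }\bigl(L\cdot P(\sum_{j<i}u_j),\,P(\sum_{j>i}u_j)\cdot R\bigr)\text{-good}.
\end{equation}

The \emph{signature} of a word consists of its profile and the set of contexts in which it is good. There are finitely many signatures. We say that $v$ \emph{dominates} $u$ if both components of the signature of $u$ are included in those of $v$. In that case the two words have the same shape. By \eqref{eq:good}, if each $v_i$ dominates $u_i$, then $\sum_iv_i$ dominates $\sum_iu_i$.

\subsection{Compass structures}

As in \cite{MPSS}, we regard $[x,y]$ as a point of a grid, so that the intervals with left endpoint $x$ form a column. Let $\varphi$ be a formula, and let $\alpha,\beta$ range over its subformulas.

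A column is described by a tuple $\bar Y=(Y_\alpha)_\alpha$, where $Y_\alpha$ is meant to be $\{y:[x,y]\models\alpha\}$. Columns communicate through global predicates. The predicate $A_\alpha$ is meant to hold at the left endpoints of intervals satisfying $\alpha$, and $D_\alpha$ at the points lying strictly after some such interval. Two further global predicates $W_\alpha,Z_\alpha$ will mark witnessing columns and their deadlines. We call $\bar Y$ \emph{legal at $x$} if the following clauses hold for all subformulas.
\begin{itemize}
\item[(C1)] All points of $Y_\alpha$ lie above $x$, and for every $y>x$,
\begin{gather*}
Y_{\neg\alpha}(y)\leftrightarrow\neg Y_\alpha(y),\qquad
Y_{\alpha\vee\beta}(y)\leftrightarrow Y_\alpha(y)\vee Y_\beta(y),\\
Y_{\DA\alpha}(y)\leftrightarrow A_\alpha(y),\qquad
Y_{\DL\alpha}(y)\leftrightarrow D_\alpha(x),\\
Y_{\alpha\until\beta}(y)\leftrightarrow\exists z>y\,\bigl(Y_\beta(z)\wedge\forall z'\,(y<z'<z\to Y_\alpha(z'))\bigr),
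\end{gather*}
with the mirror image of the last clause for $\alpha\since\beta$.
\item[(C2)] $A_\alpha(x)$ holds iff $Y_\alpha\ne\emptyset$.
\item[(C3)] If $y\in Y_\alpha$ and $y<z$, then $z\in D_\alpha$.
\item[(C4)] If $x\in W_\alpha$, $z\in Z_\alpha$, and $x<z$, then $Y_\alpha$ has a point below $z$.
\end{itemize}
These are $O(|\varphi|)$ first-order clauses. Their quantifier ranks and numbers of predicates are bounded by a constant $d_0$.

\begin{definition}
A \emph{compass structure} over $T$ consists of an interpretation of the global predicates and a tuple $\bar Y^x$ for every $x\in T$, such that:
\begin{itemize}
\item $\bar Y^x$ is legal at $x$ (\textbf{consistency});
\item for every $\alpha$ and $z\in D_\alpha$, some $Y^x_\alpha$ has a point below $z$ (\textbf{fulfillment}).
\end{itemize}
It \emph{features} $\varphi$ if $A_\varphi\ne\emptyset$.
\end{definition}

An interval structure satisfying $\varphi$ gives such a compass structure: take the intended sets and $W_\alpha=Z_\alpha=\emptyset$. Conversely, given a compass structure, let $p$ hold at $[x,y]$ iff $y\in Y^x_p$. Induction on $\alpha$ shows that $[x,y]\models\alpha$ iff $y\in Y^x_\alpha$. The case of $\DA$ uses (C2), and that of $\DL$ uses (C3) and fulfillment.

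Consistency already has the form of a column sentence. Fulfillment needs more care, because it may require infinitely many distinct columns.

\begin{proposition}\label{prop:translation}
From $\varphi$ one can compute in polynomial time a column sentence $\Phi$, of constant width and length $O(|\varphi|^2)$, such that an admissible order $T$ satisfies $\Phi$ iff $\varphi$ is satisfiable over $T$.
\end{proposition}

\begin{proof}
Write $\bar Y\approx_\alpha\bar Y'$ if, for each clause of (C1)--(C4), the two tuples give $D_\alpha$ the same theory of rank $d_0$ in the predicates of that clause. For fixed global predicates, this is an equivalence of finite index. It is expressed by $O(|\varphi|)$ formulas of bounded size. By (T1), it has the following \emph{splicing property}. Suppose that $D_\alpha$ is upward closed, $x\notin D_\alpha$, $\bar Y$ is legal at $x$, and $\bar Y\approx_\alpha\bar Y'$. Then the tuple that agrees with $\bar Y'$ on $D_\alpha$ and with $\bar Y$ elsewhere is legal at $x$.

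For each $\alpha$, add a global predicate $G_\alpha$ (a pool of columns) and a global copy $\bar V^\alpha$ of $\bar Y$. Add also a copy $\bar Q^\alpha$ of $\bar Y$, quantified together with $\bar Y$ after $\forall x$. The sentence $\Phi$ states that $A_\varphi\neq\emptyset$, that $\bar Y$ is legal at $x$, and that for every $\alpha$:
\begin{itemize}
\item[(F1)] $D_\alpha$ is upward closed. The set $G_\alpha$ is disjoint from $D_\alpha$ and from each $G_\beta$ with $\beta\ne\alpha$, and it does not have both a least and a greatest element.
\item[(F2)] If $G_\alpha=\emptyset$, then for each $z'\in D_\alpha$ there are $w\in W_\alpha$ and $z\in Z_\alpha$ with $w<z\le z'$.
\item[(F3)] If $x\in G_\alpha$, then $\bar Y\approx_\alpha\bar V^\alpha$.
\item[(F4)] If $G_\alpha\neq\emptyset$ and $x\in D_\alpha$, then $\bar Q^\alpha\approx_\alpha\bar V^\alpha$, and $Q^\alpha_\alpha\cap D_\alpha$ has a point below $x$.
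\end{itemize}

\step{From $\Phi$ to a compass structure}
Choose witnesses $\bar Y^x$ for all $x$. If $G_\alpha$ and $D_\alpha$ are nonempty, then $G_\alpha$ is infinite by (F1). Choose distinct points $x_0,x_1,\ldots\in G_\alpha$ and a coinitial sequence $z_0,z_1,\dots$ in $D_\alpha$, with repetitions allowed. On $D_\alpha$, replace $\bar Y^{x_j}$ by the tuple $\bar Q^\alpha$ that (F4) provides at $z_j$. The column remains legal by splicing, and $Y^{x_j}_\alpha$ now has a point below $z_j$. Since the pools are disjoint, these changes do not interfere. For every $\alpha$ with $G_\alpha=\emptyset$, fulfillment follows from (F2) and from (C4), which the changed columns still satisfy.

\step{From an interval structure to $\Phi$}
Give $A_\alpha,D_\alpha,Y^x_\alpha$ their intended meaning. Predicates not specified below are empty. There is nothing to do for $\alpha$ if $D_\alpha=\emptyset$. If a single $Y^x_\alpha$ has a point below every element of $D_\alpha$, put $W_\alpha=\{x\}$ and $Z_\alpha=D_\alpha$.

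Otherwise, for any finitely many columns, there is an element of $D_\alpha$ below which none of them satisfies $\alpha$. We can therefore choose inductively a decreasing coinitial sequence $(z_j)$ in $D_\alpha$ and intervals $[x_j,y_j]\models\alpha$, such that $y_j<z_j$ and no $Y^{x_i}_\alpha$ with $i<j$ has a point below $z_j$. The $x_j$ are distinct, and $z_{j+1}\le y_j<z_j$. Hence $(y_j)$ is also a decreasing coinitial sequence in $D_\alpha$.

If infinitely many $x_j$ belong to $D_\alpha$, pass to a subsequence of them with $y_{j+1}<x_j$, and put $W_\alpha=Z_\alpha=\{x_j:j\in\bbN\}$. Then (C4) and (F2) hold.

This fixes all the $W_\alpha$ and $Z_\alpha$. For each remaining $\alpha$, pass to a subsequence in which the $x_j$ lie outside $D_\alpha$, are monotone, and have pairwise $\approx_\alpha$-equivalent columns. Let $\bar V^\alpha$ be one of these columns. At any $x\in D_\alpha$, a column $\bar Y^{x_j}$ with $y_j<x$ witnesses (F4). Finally, let $G_\alpha$ be an infinite subset of $\{x_j:j\in\bbN\}$. Finitely many infinite sets always have pairwise disjoint infinite subsets, so we can satisfy (F1) as well as (F3).
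\end{proof}

\section{Deciding the satisfiability problem for $\AUS$}\label{sec:small}

We now show that a satisfiable column sentence has a model described by a finite term, in which infinite sums are nested at most $O(N^2)$ times. The notation is that of Section~\ref{sub:types}. Our starting point is the condensation argument of \cite{LL,BG}, in a form that we can use twice.

\begin{lemma}\label{lem:condensation}
Let $T$ be a nonempty admissible order, and let $\gamma$ map its nonempty convex subsets to a finite set. Let $\cX$ be a family of such subsets that contains all singletons. Suppose that a convex set belongs to $\cX$ whenever it is an ordered sum $\sum_{i\in I}C_i$ of members of $\cX$ in one of these ways:
\begin{itemize}
\item[(a)] $I$ has two elements;
\item[(b)] $I$ is $\omega$ or $\omega^*$, and $\gamma(C_i)$ is constant;
\item[(c)] $I$ is dense without endpoints, and $i\mapsto\gamma(C_i)$ takes each of its values on a dense set.
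\end{itemize}
Then $T\in\cX$.
\end{lemma}

\begin{proof}
Put $x\sim y$ if all nonempty convex subsets of the closed interval between $x$ and $y$ belong to $\cX$. By (a), this is an equivalence with convex classes.

Let $C$ be a convex subset of a class and let $y\in C$. If $C$ has a greatest element, then $C_{\ge y}\in\cX$ by definition. Otherwise, choose a cofinal sequence $y<y_0<y_1<\cdots$ in $C$. By Ramsey's theorem we may assume that $\gamma([y_i,y_{i+1}))$ is constant, so $C_{\ge y}\in\cX$ by (b) and (a). Similarly, $C_{<y}$ is empty or in $\cX$. Hence $C\in\cX$. By (a), it follows that no two classes are adjacent.

Suppose that there are at least two classes. Choose classes $C<C'$ for which the set of $\gamma$-values of the classes strictly between them is minimal. Each of these values is then taken densely between $C$ and $C'$. Any convex set lying between a point of $C$ and a point of $C'$ consists of at most two convex subsets of classes and at most one sum of kind (c). It therefore belongs to $\cX$, contradicting $C\ne C'$. So $T$ is a single class.
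\end{proof}

\subsection{Universal shuffles}

A \emph{palette} is a nonempty list $\pi=(P_1,\dots,P_k)$ of profiles of nonempty words. In the real case, we require that each has shape $\shp$ or $\shc$, and that at least one has shape $\shp$.

A \emph{coloring} of a convex set $J\subseteq\bbD$ with more than one point is a map $c:J\to\{1,\dots,k\}$ that takes every color on a dense set. In the real case, only countably many points may receive colors of shape $\shc$. A \emph{selection} for $c$ is a map $g:J\to M$ with $g(x)\in P_{c(x)}$ for all $x$. We say that $c$ \emph{realizes} the product of each of its selections. Put
\[
S(\pi)=\{m\in M:\text{some coloring of $\bbD$ realizes }m\}.
\]
A coloring of $\bbD$ is \emph{universal} if its restriction to every open interval realizes every element of $S(\pi)$.

Over $\bbR$, different colorings can realize different types. For instance, a predicate of $\bar Y$ can witness that color $1$ contains a nonempty perfect set. This is possible if color $1$ occupies the irrationals, and impossible if it occupies the rationals.

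\begin{lemma}\label{lem:universal}
Every palette has a universal coloring.
\end{lemma}

\begin{proof}
In the countable case, all colorings of open intervals are isomorphic, so every coloring is universal. Consider the real case. For each $m\in S(\pi)$, fix a coloring $c_m$ of $\bbR$ and a selection $g_m$ for it with product $m$.

\step{Reduction to a nowhere dense set}
Call an open interval \emph{uniform} if every value that $g_m$ takes on it is taken densely in it. Every open interval contains a uniform one, obtained by minimizing the set of values. Take a maximal family of pairwise disjoint uniform intervals. The complement $F_m$ of their union is closed and nowhere dense.

We claim that every coloring $c$ that agrees with $c_m$ on $F_m$ realizes $m$. Define $g=g_m$ on $F_m$. For an interval $J$ of the family and a color $j$, let $V_j=g_m(J\cap c_m^{-1}(j))$. This is a nonempty subset of $P_j$. Split $J\cap c^{-1}(j)$ into $|V_j|$ sets dense in $J$, and let $g$ take the different values of $V_j$ on them. Then $g$ is a selection for $c$. On $J$, the maps $g$ and $g_m$ take the same values, each of them densely. By (T3) and (T2), they have the same product over $J$. By (T1), they have the same product over $\bbR$, which proves the claim.

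\step{Moving nowhere dense sets apart}
If $F,E\subseteq\bbR$ are nowhere dense and $a<b$, there is an increasing bijection $h:\bbR\to(a,b)$ with $h(F)\cap E=\emptyset$. To see this, choose an increasing sequence $(s_i)_{i\in\bbZ}$, unbounded in both directions, such that every $[s_{2i},s_{2i+1}]$ misses $F$. Choose an increasing sequence $(t_i)_{i\in\bbZ}$ with limits $a$ and $b$, such that every $[t_{2i+1},t_{2i+2}]$ misses $E$. Let $h$ be piecewise linear with $h(s_i)=t_i$.

\step{Construction of the coloring}
Enumerate all pairs $(J_r,j_r)$, $r\in\bbN$, of an open interval with rational endpoints and a color. We define $c$ in stages, keeping the colored set nowhere dense after each stage. At stage $r$, choose an uncolored point $p_r\in J_r$ and give it color $j_r$. Then treat in turn the finitely many pairs $(i,m)$ with $i<r$ and $m\in S(\pi)$. For each, choose an increasing bijection $h$ from $\bbR$ onto the open interval between $p_i$ and $p_r$, such that $h(F_m)$ is still uncolored. Put $c(h(x))=c_m(x)$ for $x\in F_m$.

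After all stages, give the remaining points one color of shape $\shp$. Every color is dense, thanks to the points $p_r$. Each stage uses colors of shape $\shc$ only countably often. Thus $c$ is a coloring. By the claim, it realizes all of $S(\pi)$ on the open interval between any two of the points $p_r$.

\step{Arbitrary open intervals}
Let $J$ be an open interval and $m\in S(\pi)$. Choose an increasing sequence $(z_i)_{i\in\bbZ}$, unbounded in both directions, with $c_m(z_i)=1$. Among the points $p_r$ of color $1$, choose an increasing sequence $(z'_i)_{i\in\bbZ}$ that is coinitial and cofinal in $J$. The product of $g_m$ over $(z_i,z_{i+1})$ belongs to $S(\pi)$, so some selection for $c$ on $(z'_i,z'_{i+1})$ has the same product. Combine these selections, and select $g_m(z_i)$ at $z'_i$. The product over $J$ is $m$.
\end{proof}

Suppose that the profiles of $u_1,\dots,u_k$ form a palette $\pi=(P_1,\dots,P_k)$. A \emph{shuffle} of these words is a sum $\sum_{x\in\bbD}u_{c(x)}$, where $c$ is universal. It is admissible, and its profile is $S=S(\pi)$. Restricting the index set to an open interval gives another shuffle of the same words. Cutting the index set at one point of color $j$, or along a monotone unbounded sequence of such points, gives
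\begin{equation}\label{eq:shuffle}
S\,P_j\,S=(S\,P_j)^\omega=(P_j\,S)^{\omega^*}=S .
\end{equation}
By \eqref{eq:good}, the shuffle is $(L,R)$-good iff every $u_j$ is $(LS,SR)$-good.

\subsection{A small-model theorem}

\begin{definition}
\emph{Terms} are built from letters by concatenation and three \emph{limit operations}: $t^\omega$ and $t^{\omega^*}$, for $t$ with an idempotent profile, and shuffles of at most $N$ terms along a specified universal coloring. Every subterm must denote an admissible word. The \emph{depth} of a term is the largest number of limit operations on a branch of its syntax tree.
\end{definition}

We use the same symbol for a term and the word it denotes.

\begin{lemma}\label{lem:regular}
Every nonempty word is dominated by a term.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:condensation}, with $\gamma$ the signature and $\cX$ the family of convex sets whose word is dominated by a term. Singletons and case (a) are immediate. In case (b), one term $t$ dominates all the summands, so $t^\omega$ or $t^{\omega^*}$ dominates the sum. Replacing $t$ by a suitable finite power makes its profile idempotent without changing this word.

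In case (c), we may write the word as $u=\sum_{x\in\bbD}u_x$, using (T3) in the real case. Number the signatures that occur, let $c(x)$ be the number of the signature of $u_x$, and choose a term $t_j$ dominating the words with signature number $j$. Choose a set $K$ of at most $N$ indices such that
\[
\textstyle\bigcup_{j\in K}P(t_j)=\bigcup_jP(t_j).
\]
Types record shapes, so the profiles $P(t_j)$ with $j\in K$ form a palette $\pi$. Let $t$ be a shuffle of these terms, and put $S=S(\pi)$.

We claim that $P(\sum_{x\in J}u_x)\subseteq S$ for every open interval $J$. Take $g(x)\in P(u_x)$ for each $x\in J$. If $c(x)\in K$, put $c'(x)=c(x)$. Otherwise, let $c'(x)$ be any $j\in K$ with $g(x)\in P(t_j)$. All colors of $K$ remain dense, and no shape changes. So $c'$ is a coloring for $\pi$, and $g$ is a selection for it. This proves the claim.

In particular, $P(u)\subseteq P(t)$. If $u$ is $(L,R)$-good, then the claim and \eqref{eq:good} show that every $u_x$ is $(LS,SR)$-good. The same then holds for every $t_j$, so $t$ is $(L,R)$-good.
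\end{proof}

It remains to bound the depth. The map $P\mapsto\widehat P=\{(m,mp):m\in M,\ p\in P\}$ embeds the monoid of subsets of $M$ into the monoid $\mathcal B$ of binary relations on $M$. Write $P\le Q$ if $\widehat P\in\mathcal B\,\widehat Q\,\mathcal B$. Jecker \cite[Theorem~2 and Section~1.3]{Jecker} proved that, among the binary relations on an $N$-element set, a chain of idempotents that is strictly increasing for this preorder has at most
\[
\ell=(N^2+N+2)/2
\]
elements. The next lemma describes what happens when a step in such a chain is not strict.

\begin{lemma}\label{lem:absorption}
Let $E,F$ be idempotent profiles with $E\le F$, and let $Q,Q'\subseteq M$.
\begin{itemize}
\item[(i)] If $F=QE^\omega Q'$, then $E^\omega Q'F^\omega=E^\omega$.
\item[(ii)] If $F=QE^{\omega^*}Q'$, then $F^{\omega^*}QE^{\omega^*}=E^{\omega^*}$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove (i). Put $a=FQE$ and $b=E^\omega Q'F$. Since $EE^\omega=E^\omega$, we have $ab=F$ and $ba=E(ba)E$. Let $G$ be an idempotent power of $ba$. Then $F=aGb$, so $E\le F\le G$. Consequently, in the finite monoid $\widehat E\,\mathcal B\,\widehat E$, the element $\widehat G$ is a factor of the identity $\widehat E$, and hence is invertible. As it is idempotent, $G=E$. Therefore
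\[
E^\omega Q'F^\omega=b(ab)^\omega=(ba)^\omega=G^\omega=E^\omega .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:small}
Every nonempty word is dominated by a term of depth at most $3\ell$. In particular, $\Phi$ has a model in $\cK$ iff some such term is $(\{1\},\{1\})$-good.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:regular}, we may start from a term. We first observe that, if $s'$ is a subterm of $t$, then $t=v\,s'\,w$ as words, where $v,w$ are empty or are terms of depth at most that of $t$. This follows by induction on $t$. Indeed, $r^\omega=r\,r^\omega$ and $r^{\omega^*}=r^{\omega^*}r$, and a shuffle is the concatenation of a shuffle, any chosen argument, and another shuffle.

Associate an idempotent $e(s)$ with every subterm $s$ whose root is a limit operation. For $s=t^\omega$ or $s=t^{\omega^*}$, let $e(s)=P(t)$. For a shuffle, let $e(s)=SP_1$ in the notation of \eqref{eq:shuffle}. By those identities, $SP_j$ and $P_jS$ are idempotent, and all of them are equivalent to $S$ under $\le$. In every case $P(s)\le e(s)\le P(t)$ for each argument $t$ of $s$. By the observation, $e(s)\le e(s')$ whenever $s'$ lies inside $s$.

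Suppose that the term has depth $h>3\ell$, and consider a branch with $h$ limit operations. More than $\ell$ of them are of the same kind. By Jecker's bound, the branch contains subterms $s,s'$ of the same kind, with $s'$ strictly inside $s$ and $e(s')\le e(s)$. Write the argument of $s$ that contains $s'$ as $t=v\,s'\,w$, and put $Q=P(v)$ and $Q'=P(w)$. We find a term of smaller depth than $s$ that dominates $s$ and has the same profile.

\step{Powers}
Let $s=t^\omega$, $F=e(s)$, and $E=e(s')$. Then $F=QE^\omega Q'$, so Lemma~\ref{lem:absorption} gives $E^\omega Q'F^\omega=E^\omega$. As words, $s=(v\,s')(w\,s)$. The word $v\,s'$, and its suffix after any position, has a profile of the form $Q''E^\omega$. Appending $w\,s$ multiplies this profile by $Q'F^\omega$, which leaves it unchanged. Hence $v\,s'$ has the profile of $s$ and is good in every context in which $s$ is good. Its depth is at most that of $t$. If $s=t^{\omega^*}$, the symmetric argument yields $s'\,w$.

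\step{Shuffles}
Let $S=P(s)$, $S'=P(s')$, and let $P'$ be the profile of an argument of $s'$. Recall that $P(t)=QS'Q'$. Apply Lemma~\ref{lem:absorption}(i) to $E=S'P'$ and $F=SP(t)=(SQ)E^\omega Q'$. Apply part (ii) to $E=P'S'$ and $F=P(t)S=QE^{\omega^*}(Q'S)$. Using \eqref{eq:shuffle}, we obtain
\[
S'Q'S=S'\qquad\text{and}\qquad SQS'=S'.
\]
Thus $S=SP(t)S=SQS'Q'S=S'$. If $s$ is $(L,R)$-good, then $s'$ is $(LSQ,Q'SR)$-good. Each argument of $s'$ is then good in the context $(LSQS',S'Q'SR)=(LS',S'R)$, so $s'$ is $(L,R)$-good. Hence $s'$ itself is the required term.

\step{Termination}
Replace $s$ by the term just found. Since the profile is unchanged, all enclosing operations remain well formed, and the new term dominates the old one. Its depth is at most $h$, and it has fewer branches with $h$ limit operations. Repeating the replacement eventually lowers the depth, and we continue until the depth is at most $3\ell$.
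\end{proof}

\section{Tight complexity bounds for $\AUS$}\label{sec:complexity}

We start with the lower bound. It adapts the corridor encoding of \cite{MPSS} to arbitrary orders, by placing the cells at marked points and using a deterministic machine.

\begin{lemma}\label{lem:hard}
If there is no finite bound on the size of the orders in a class $\cK$, then satisfiability for $AB$ over $\cK$ is EXPSPACE-hard.
\end{lemma}

\begin{proof}
Fix a deterministic one-tape machine that decides an EXPSPACE-complete language in exponential space and whose initial state is not halting. Given an input, choose $k$ polynomial in its length so that configurations can be written with exactly $2^k$ symbols. Each begins and ends with $\#$, and the scanned symbol records the state. Let $w_0w_1\cdots$ be the concatenation of the successive configurations. There is a fixed function $\delta$ such that $w_{i+2^k}=\delta(w_{i-1},w_i,w_{i+1})$ whenever $i\ge1$ and these positions exist.

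The truth of $\DA p$ depends only on the right endpoint, so such formulas serve as predicates of points. We use a point predicate $\mathit{cell}$, address bits $b_1,\dots,b_k$, a predicate for each symbol, and a predicate $\mathit{pad}$. We also use ordinary variables $a_1,\dots,a_k$. Put $\mathit{eq}=\mathit{cell}\wedge\bigwedge_i(a_i\leftrightarrow b_i)$ and
\[
\nxt\psi=\DA(\mathit{cell}\wedge[B]\neg\mathit{cell}\wedge\psi),\qquad
\mathsf{Up}\,\psi=\DA(\mathit{eq}\wedge[B]\neg\mathit{eq}\wedge\psi).
\]
Thus $\nxt$ moves to the next cell. Let $\rho$ be the conjunction of the following conditions.
\begin{enumerate}
\item Exactly one symbol holds. It is not rejecting, and it is $\#$ if the address is $0$.
\item For each $i$, $(b_i\to[A]a_i)\wedge(\neg b_i\to[A]\neg a_i)$. This makes $\mathsf{Up}$ move to the next cell with the same address.
\item Unless the symbol is accepting, there is a next cell, and its address is the current one plus $1$ modulo $2^k$.
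\item For all symbols $s_1,s_2,s_3$, $\ (s_1\wedge\nxt s_2\wedge\nxt\nxt s_3)\to\neg\nxt\,\mathsf{Up}\,\neg\delta(s_1,s_2,s_3)$.
\item If $\mathit{pad}$ holds at address $2^k-1$, the symbol is $\#$. If it holds at another address, the symbol is blank and $\nxt\,\mathit{pad}$ holds.
\end{enumerate}
Let $\iota$ say, using nested $\nxt$, that the address is $0$, that the first configuration is spelled from here up to the end of the input, and that $\mathit{pad}$ holds at the following cell. The formula
\[
\neg\mathit{cell}\wedge[A]\neg\mathit{cell}\wedge\DB(\mathit{cell}\wedge\iota)\wedge[B](\mathit{cell}\to\rho)
\]
has polynomial size.

If the machine accepts, take a sufficiently large order in $\cK$. Write $w_0w_1\cdots$, up to the first accepting symbol, on finitely many points strictly inside an interval $[x,y]$. Point predicates at a cell $z$ can be set by labeling $[z,y]$, and the $a_i$ are set according to condition 2. The formula then holds at $[x,y]$.

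Conversely, suppose that it holds at $[x,y]$. Start at the cell satisfying $\iota$ and follow next cells. There is no cell at or after $y$, so all cells visited satisfy $\rho$. By induction, the chain continues and spells $w_0w_1\cdots$ until an accepting symbol appears. The machine halts and rejecting symbols are excluded, so it accepts.
\end{proof}

For the upper bound, we have to compute the profiles of limit operations. If $E$ is idempotent, Ramsey's theorem gives $E^\omega=\{ab^\omega:a,b\in E\}$, and symmetrically for $E^{\omega^*}$. Shuffles require a fixed-point computation.

\begin{lemma}\label{lem:compute}
Given a palette $\pi=(P_1,\dots,P_k)$ with $k\le N$, one can compute $S(\pi)$ in space polynomial in $N$.
\end{lemma}

\begin{proof}
A \emph{piece} is a nonempty convex set $J\subseteq\bbD$ with a coloring and a selection, taken up to isomorphism. If $J$ is a singleton, it may have any one color. The \emph{code} of a piece records the product of its selection, together with its color if $J$ is a singleton, and otherwise which endpoints $J$ has. There are at most $N(k+4)$ possible codes. The set $S(\pi)$ consists of the products recorded in the codes of pieces without endpoints.

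Two codes \emph{fit} if the sum $J+J'$ of their index sets is isomorphic to a convex subset of $\bbD$. This means that at most one of $\max J$ and $\min J'$ exists when $\bbD=\bbQ$, and that exactly one exists when $\bbD=\bbR$. Start with the singleton codes $(m,j)$, for $m\in P_j$, and close under these rules.
\begin{itemize}
\item[(a)] For two codes that fit, add the code of their sum.
\item[(b)] For a code that fits itself, add the codes of its $\omega$-sum and its $\omega^*$-sum.
\item[(c)] Take a set $C$ of codes that contains a non-singleton code, or singleton codes of all $k$ colors. In the real case, require also that all its codes have both endpoints (singletons do), and that it contains a singleton code whose color has shape $\shp$. Add the code without endpoints whose product is $V^\eta$, where $V$ is the set of products recorded in $C$.
\end{itemize}

Every generated code is the code of a piece. For (a) and (b), take the corresponding sum of pieces. For (c), take a sum over $\bbD$ in which each code of $C$ occurs densely. In the real case, use the distinguished singleton code at all but countably many indices, and apply (T3). All colors are dense in the sum, and its product is $V^\eta$ by (T2).

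Conversely, apply Lemma~\ref{lem:condensation} to a piece, with $\gamma$ the code and $\cX$ the family of convex subsets whose code is generated. Its three cases match the three rules. In case (c), if all summands are singletons, then all colors occur among them. The extra requirements of the real case follow from (T3) and from the countability condition on colorings. Hence the code of every piece is generated.

The closure can be computed in polynomial space, by storing the current set of codes and running through its subsets for rule (c).
\end{proof}

\begin{lemma}\label{lem:upper}
Fix $d$, and let $\cK$ be as in the countable or the real case. Whether a column sentence of width $d$ and length $n$ has a model in $\cK$ can be decided in space $2^{O(n)}$.
\end{lemma}

\begin{proof}
We define predicates $\Block_h$ and $\Word_h$ on triples of subsets of $M$, by recursion on $h$. Let $\Block_h(L,P,R)$ hold in any of the following cases, of which the last three require $h>0$.
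\begin{enumerate}
\item $P=P(a)$ for an $(L,R)$-good letter $a$.
\item $P=E^\omega$ for an idempotent $E$ with $\Word_{h-1}(L,E,PR)$ and $\Word_{h-1}(LE,E,PR)$.
\item $P=E^{\omega^*}$ for an idempotent $E$ with $\Word_{h-1}(LP,E,R)$ and $\Word_{h-1}(LP,E,ER)$.
\item There are $P_1,\dots,P_k$, with $k\le N$, that all satisfy $\Word_{h-1}(LP,P_j,PR)$ and form a palette $\pi$ with $S(\pi)=P$.
\end{enumerate}
Let $\Word_h(L,P,R)$ hold if $P$ contains no type of shape $\bot$ and has a factorization $P=P_1\cdots P_r$, with $r\ge1$, such that
\[
\Block_h(LP_1\cdots P_{i-1},\;P_i,\;P_{i+1}\cdots P_rR)\qquad\text{for all }i .
\]

\step{Soundness}
By induction and \eqref{eq:good}, either predicate implies that some nonempty $(L,R)$-good word has profile $P$. In case 2, the two premises supply words $u$ and $v$ of profile $E$, and we take $uv^\omega$. In the real case this word is admissible, since idempotence forces the shape of $E$ to be half-open. Case 3 is symmetric, and in case 4 we take a shuffle. For $\Word_h$ we concatenate, and the test on shapes ensures admissibility.

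\step{Completeness}
If a term $t$ of depth at most $h$ is $(L,R)$-good, then $\Word_h(L,P(t),R)$ holds. To see this, write $t$ as a concatenation of letters and terms rooted by a limit operation, and use \eqref{eq:good} and induction on $h$. By Theorem~\ref{th:small} and soundness, the sentence has a model in $\cK$ iff $\Word_{3\ell}(\{1\},P,\{1\})$ holds for some $P$.

\step{Space}
Apart from recursive calls, $\Block_h$ is decided in space polynomial in $N$, by exhaustive search and Lemma~\ref{lem:compute}. To decide $\Word_h(L,P,R)$, consider the graph on pairs of subsets of $M$ that has an edge from $(Q,P'Q')$ to $(QP',Q')$ whenever $\Block_h(LQ,P',Q')$ holds. The required factorization exists iff there is a nonempty path from a vertex with first component $\{1\}$ to $(P,R)$. Vertices take $2N$ bits. Savitch's algorithm therefore decides this in space polynomial in $N$, apart from calls to $\Block_h$. The recursion has $O(\ell)=O(N^2)$ levels, so the total space is $N^{O(1)}=2^{O(n)}$.
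\end{proof}

The two bounds combine to give our main result.

\begin{theorem}\label{th:main}
Let $\cK$ be any one of the following classes of linear orders:
\begin{itemize}
\item[(i)] $\{\bbR\}$;
\item[(ii)] the countable models of an MSO sentence;
\item[(iii)] all ordinals, all scattered orders, or all models of a first-order sentence.
\end{itemize}
Satisfiability for $\AUS$ over $\cK$ is decidable in space $2^{O(|\varphi|^2)}$. If there is no finite bound on the size of the orders in $\cK$, then satisfiability over $\cK$ is EXPSPACE-complete for each of $AB$, $\ABB$, $\ABBL$, and $\AUS$.
\end{theorem}

\begin{proof}
For (i) and (ii), the upper bound follows from Proposition~\ref{prop:translation} and Lemma~\ref{lem:upper}. For (iii), regard an interval structure as a first-order structure with a binary relation for each variable of $\varphi$. Satisfying $\varphi$ is a first-order property, so it passes to a countable elementary substructure. The order of that substructure is still in $\cK$. The countable members of $\cK$ are MSO-definable, so (ii) applies. The lower bound is Lemma~\ref{lem:hard}.
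\end{proof}

Lemma~\ref{lem:upper} also applies to \emph{one-variable first-order temporal logic}. Its formulas are built from atoms $p(v)$ using boolean connectives, $\exists v$, and the strict point-based until and since. A model consists of a flow of time, a constant nonempty domain of any cardinality, and an interpretation of the predicates at each instant.

\begin{corollary}\label{cor:fotl}
Satisfiability for one-variable first-order temporal logic over $\bbR$ is EXPSPACE-complete.
\end{corollary}

\begin{proof}
The lower bound is proved in \cite{HKKWZ} for every class of flows that contains one with an infinite ascending sequence. For the upper bound, let $\psi$ be given. For each subformula $\alpha$, take a global predicate $E_\alpha$, meant to hold at the instants where some element satisfies $\alpha$. Following \cite{HWZ}, call $(Y_\alpha)_\alpha$ a \emph{run} if it obeys the boolean and temporal truth conditions and satisfies $Y_{\exists v\alpha}=E_\alpha$ and $Y_\alpha\subseteq E_\alpha$.

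Consider the statement that $E_\psi\neq\emptyset$ and that, for every $x$, there are runs $\bar Y^\beta$, one for each subformula $\beta$, with $E_\beta(x)\to Y^\beta_\beta(x)$. After quantifying the $E_\alpha$, this is a column sentence of constant width and length $O(|\psi|^2)$. A model of $\psi$ satisfies it, because each element gives a run. Conversely, if it holds, take the set of all runs as the domain, and let a run satisfy $p(v)$ on its set $Y_{p(v)}$. By induction, each run satisfies $\alpha$ exactly on $Y_\alpha$, so $\psi$ is satisfied. Lemma~\ref{lem:upper} now gives the bound.
\end{proof}

\section{Conclusions}

We have shown that the EXPSPACE bound for $\ABB$ over $\bbN$ survives the addition of ``before'', until, and since, and that it holds over the reals, the ordinals, and every MSO-definable class of countable orders. Until and since enter the upper bound only through their clauses in (C1). The same proof therefore allows any fixed finite set of connectives with first-order truth conditions along a column, such as Stavi's connectives.

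Two limitations remain. The MSO sentence defining the class is fixed, and we claim no elementary bound when it is part of the input. Also, the proof does not cover the class of all Dedekind-complete orders, since Lemma~\ref{lem:universal} places all witnesses on one index order, the real line. An analogue of that lemma for non-separable complete orders is the natural next step.

\end{document}
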